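\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Khovanov torsion and Turaev genus]{Torsion in the Khovanov homology of knots of Turaev genus at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
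The Turaev genus of a knot bounds the number of diagonals that support its Khovanov homology, and in Turaev genus zero all torsion has order two. We prove that every finite abelian group embeds in the Khovanov homology of a hyperbolic knot of Turaev genus at most three. Our knots have eight twist regions, and their Khovanov homology lies on four adjacent diagonals. The proof compares the Khovanov homology of the links obtained by twisting the edges of a plane graph with the cohomology of line bundles on a compactification of the cycle space of the graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Turaev genus and Khovanov homology}
A connected link diagram $D$ with $c(D)$ crossings determines a closed oriented surface, its Turaev surface, of genus
\begin{equation}\label{eq:genus}
g_T(D)=\tfrac12\bigl(2+c(D)-s_A(D)-s_B(D)\bigr).
\end{equation}
Here $s_A(D)$ and $s_B(D)$ count the circles in the all-$A$ and all-$B$ states. The least value of $g_T(D)$ over the diagrams of a non-split link $L$ is its \textit{Turaev genus} $g_T(L)$, which vanishes exactly when $L$ is alternating.

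Small Turaev genus constrains the integral Khovanov homology $Kh(L)=\bigoplus Kh^{i,j}(L)$. Call the set of bigradings with a fixed value of $2i-j$ a \textit{diagonal}. The homology of a non-split alternating link lies on two adjacent diagonals, by Lee \cite{Lee}, and all of its torsion has order two, by Shumakovitch \cite{Shu}. In general the homology lies on $g_T(L)+2$ adjacent diagonals, by Manturov \cite{Man} and Champanerkar, Kofman, and Stoltzfus \cite{CKS}. Dasbach and Lowrance \cite{DL20} showed that a further feature of alternating links survives in Turaev genus one: the homology in the lowest or in the highest quantum grading is $\Z$. Beldon, DeStefano, Lowrance, Milgrim, and Villase\~nor \cite{BDLMV} went on to study the adjacent quantum grading.

Thus a bound on the Turaev genus restricts where the homology lies, and in the first cases it also restricts which groups appear. This paper asks whether any restriction on the torsion persists.

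\subsection{Torsion in bounded Turaev genus}
Our main theorem shows that no finite abelian group is excluded once the Turaev genus reaches three.

\begin{theorem}\label{thm:main}
For every finite abelian group $G$ there is a hyperbolic knot $K$ with the following properties.
\begin{enumerate}
\item The group $G$ is isomorphic to a subgroup of $Kh(K)$.
\item The Turaev genus of $K$ is at most three.
\item The homology $Kh(K)$ is supported on four adjacent diagonals.
\item The knot $K$ has a diagram with eight twist regions.
\end{enumerate}
\end{theorem}

The knots belong to the explicit two-parameter family of Definition \ref{def:knots}. By the bound of Agol and Thurston \cite[Appendix]{Lac}, a hyperbolic knot with eight twist regions has volume less than $72$. This gives the following consequence.

\begin{corollary}
The primes $p$ for which the Khovanov homology of a hyperbolic knot has $p$-torsion cannot be bounded in terms of its Turaev genus, homological width, twist number, and volume, even taken together.
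\end{corollary}

Torsion of order other than two has been hard to find. Mukherjee, Przytycki, Silvero, Wang, and Yang \cite{MPSWY} and Mukherjee \cite{Muk} found examples with the help of computer calculations. Mukherjee and Sch\"utz \cite{MS} obtained all powers of $3$, $5$, and $7$. Chrisman and Mukherjee \cite{CM} showed that torsion which occurs for some knot also occurs for hyperbolic knots. The closest earlier result is the recent preprint \cite{Tor}, which realizes every finitely generated abelian group as a direct summand of the Khovanov homology of a link. We do not know of a uniform bound on the Turaev genus or the width in the constructions of \cite{MS,Tor}. Odd Khovanov homology behaves differently. There Ebert and Schelstraete realized every torsion order with pretzel links (see the introduction of \cite{Tor}).

\subsection{Twist families and line bundles}
Let $\Gamma$ be a connected loopless plane graph with vertex set $V$, edge set $E$, and first Betti number $b\geq1$. For $a\in\Z^E$, replace each vertex by a disk and each edge $e$ by a band with $|a_e|$ half twists. The twists are chosen so that the $A$-resolution of a crossing cuts the band if $a_e>0$, and the $B$-resolution does so if $a_e<0$. Let $D(a)$ be the resulting diagram of the boundary.

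Orient the edges, and give $P=(\PP^1_\Z)^E$ affine coordinates $u_e$. For $v\in V$ put
$$\omega_v=\sum_{e\text{ leaves }v}u_e-\sum_{e\text{ enters }v}u_e.$$
The equations $\omega_v=0$ define the space of flows $\Lambda\cong\Aff^b_\Z$ in $\Aff^E_\Z$. Let $Y_\Gamma$ be its closure in $P$, an integral scheme. Closures of this kind were studied by Ardila and Boocher \cite{AB}. Write $H_e$ for the divisor $u_e=\infty$, and for $n\in\Z^E$ put
$$\cO(n)=\cO\Bigl(\sum_e n_eH_e\Bigr),\qquad |n|=1+\sum_e|n_e|,\qquad \one=(1,\dots,1).$$

The \textit{$p$-rank} of a finitely generated abelian group $H$ is $\dim (H\otimes\F_p)$. It is the least number of generators of $H\otimes\Z_{(p)}$, so it does not increase on passing to a subgroup or a quotient.

\begin{theorem}\label{thm:transfer}
Fix $\Gamma$ and $\varepsilon\in\{0,1\}^E$. There are an integer $m\geq0$ and homomorphisms
$$\Phi_n\colon H^*\bigl(Y_\Gamma,\cO(n-m\one)\bigr)\longrightarrow Kh\bigl(D(2n+\varepsilon)\bigr),\qquad n\in\Z^E,$$
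such that, for each prime $p$, the $p$-rank of $\ker\Phi_n$ is $O(|n|^{b-1})$.
\end{theorem}

So torsion that occurs on $Y_\Gamma$ with multiplicity of order $|n|^b$ must also occur in Khovanov homology. We find such torsion when $\Gamma$ is the wheel with four spokes and $n$ is positive on the rim and negative on the spokes. It comes from interpolation by integer-valued polynomials on two distant intervals of integers.

The idea that the full twist on two strands acts as $\cO(1)$ on a projective line is due to Gorsky, Negu\c{t}, and Rasmussen \cite{GNR}. It also underlies the categorical diagonalization of Elias and Hogancamp \cite{EH}. We use an elementary version, proved below. Our search for torsion was guided by Singh's example of a local cohomology module with $p$-torsion for every $p$ \cite{Sin}.

We do not know whether the numbers three and four in Theorem \ref{thm:main} can be lowered.

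\begin{question}
Which finite abelian groups embed in the Khovanov homology of knots of Turaev genus one? Of Turaev genus two?
\end{question}

\begin{question}
Can Khovanov homology supported on three adjacent diagonals have odd torsion?
\end{question}

Section \ref{sec:background} collects the facts about Khovanov homology that we need. Section \ref{sec:wheels} defines the knots and establishes all of their properties except the torsion. Theorem \ref{thm:transfer} is proved in Section \ref{sec:sheaves}. Section \ref{sec:torsion} finds the torsion for the wheel and completes the proof of Theorem \ref{thm:main}.

\section{Khovanov homology background}\label{sec:background}

\subsection{Diagonals}
We use the grading conventions of \cite{DL20}. If $D$ has $c_+$ positive and $c_-$ negative crossings, then $Kh^{i,j}(D)=\underline{Kh}^{\,i+c_-,\,j-c_++2c_-}(D)$, where $\underline{Kh}$ is the unshifted homology. The two resolutions $D_A$ and $D_B$ of a crossing fit into Khovanov's exact sequence \cite{Kho}
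\begin{equation}\label{eq:les}
\underline{Kh}^{i-1,j-1}(D_B)\longrightarrow\underline{Kh}^{i,j}(D)\longrightarrow\underline{Kh}^{i,j}(D_A).
\end{equation}
The spanning tree model for Khovanov homology gives the following bound \cite{CKS,DL11}.

\begin{theorem}[Champanerkar, Kofman, Stoltzfus; Dasbach, Lowrance]\label{thm:diagonals}
Let $D$ be a connected diagram. If $Kh^{i,j}(D)\neq0$, then $2i-j\equiv s_A(D)-c_+ \pmod 2$ and
$$s_A(D)-c_+-2\leq 2i-j\leq c_--s_B(D)+2.$$
\end{theorem}

We measure the slack in the lower bound by
\begin{align*}
\eta(D)&=\min\{2i-j\mid Kh^{i,j}(D)\neq0\}-\bigl(s_A(D)-c_+-2\bigr)\\
&=\min\{2i-j\mid \underline{Kh}^{i,j}(D)\neq0\}-s_A(D)+2.
\end{align*}
Thus $\eta(D)\geq0$ for connected $D$. Reidemeister moves of type 1 preserve $s_A(D)-c_+$ and hence $\eta(D)$. Since $s_A(D_A)=s_A(D)$, the sequence \eqref{eq:les} gives
\begin{equation}\label{eq:eta}
\eta(D)\geq\min\bigl\{\eta(D_A),\ \eta(D_B)+s_A(D_B)-s_A(D)+1\bigr\}.
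\end{equation}

\subsection{Twist regions}
We use Bar-Natan's complexes of dotted cobordisms over $\Z$ \cite{BN05}. The Khovanov complex of a diagram assembled from tangles is obtained by taking the planar tensor product of their complexes and applying the functor that assigns $\mathcal A=\Z[X]/(X^2)$ to each circle. Any factor may be replaced by a homotopy equivalent complex. We also use Gaussian elimination \cite{BN07}. If a component $\phi$ of a differential is an isomorphism, then its source and target may be deleted, provided that every composite passing backwards through $\phi$ is subtracted from the differential. This does not change the homotopy type.

Consider the two crossingless tangles in a band. Let $J$ be the one whose arcs run along the band, and let $S$ be the one that severs it. Let $\sigma\colon S\to J$ and $\tau\colon J\to S$ be the saddles, and let $X_1$ and $X_2$ be the dots on the two arcs of $S$. Then
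\begin{equation}\label{eq:relations}
(X_1-X_2)\tau=0,\qquad \sigma(X_1-X_2)=0,\qquad \tau\sigma=X_1+X_2.
\end{equation}
Up to grading shifts, the complex of a band with $a$ half twists is homotopy equivalent to
\begin{equation}\label{eq:twist}
C_a=\begin{cases}
S\to\cdots\xrightarrow{X_1+X_2}S\xrightarrow{X_1-X_2}S\xrightarrow{\ \sigma\ }J&\text{if }a>0,\\[2pt]
J\xrightarrow{\ \tau\ }S\xrightarrow{X_1-X_2}S\xrightarrow{X_1+X_2}\cdots\to S&\text{if }a\leq0.
\end{cases}
\end{equation}
There are $|a|$ copies of $S$, and the maps between them alternate. See \cite[Section 6.2]{Kho}, \cite{CK}, and \cite{Roz}.

\section{Twisted wheels}\label{sec:wheels}

Let $W$ be the wheel of Figure \ref{fig:wheel}, with rim edges $x,s,t,y$ and spokes $z_0,z_1,z_2,z_3$. Its first Betti number is four.

\begin{figure}[h]
\begin{tikzpicture}[thick,scale=.9,>=stealth]
\node[circle,fill,inner sep=2pt] (h) at (0,0) {};
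\node[circle,fill,inner sep=2pt] (a) at (0,2) {};
\node[circle,fill,inner sep=2pt] (b) at (2,0) {};
\node[circle,fill,inner sep=2pt] (c) at (0,-2) {};
\node[circle,fill,inner sep=2pt] (d) at (-2,0) {};
\draw[->] (a)--node[above right]{$x$}(b);
\draw[->] (b)--node[below right]{$s$}(c);
\draw[->] (c)--node[below left]{$t$}(d);
\draw[->] (d)--node[above left]{$y$}(a);
\draw[->,dashed] (h)--node[right]{$z_0$}(a);
\draw[->,dashed] (h)--node[below]{$z_1$}(b);
\draw[->,dashed] (h)--node[left]{$z_2$}(c);
\draw[->,dashed] (h)--node[above]{$z_3$}(d);
\end{tikzpicture}
\caption{The wheel $W$. Solid edges have $a_e>0$, and dashed edges have $a_e<0$.}
\label{fig:wheel}
\end{figure}

\begin{definition}\label{def:knots}
For an integer $\ell\geq2$, define $w\in\Z^E$ by
\begin{gather*}
w_x=w_y=4\ell,\qquad w_s=w_t=6\ell,\\
w_{z_0}=-\ell-1,\qquad w_{z_1}=w_{z_2}=w_{z_3}=-3\ell.
\end{gather*}
Let $\varepsilon$ be $1$ on the rim and $0$ on the spokes. For $k\geq1$, let $K(\ell,k)$ be the link with diagram $D(2kw+\varepsilon)$.
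\end{definition}

\begin{proposition}\label{prop:knots}
The link $K(\ell,k)$ is a hyperbolic knot of Turaev genus at most three, and its defining diagram has eight twist regions.
\end{proposition}
\begin{proof}
Write $a=2kw+\varepsilon$ and $D=D(a)$. The vertex disks and the bands of the spokes form a disk. The four rim bands are attached to it without interlacing, and each reverses orientation. So the surface is a boundary connected sum of four M\"obius bands, and its boundary is connected.

The all-$A$ state has one circle around the spokes and $a_e-1$ small circles in each rim band. The all-$B$ state has two circles along the rim, one around the hub, and $|a_e|-1$ in each spoke. Hence $s_A(D)+s_B(D)=c(D)-4$, and \eqref{eq:genus} gives $g_T(D)=3$.

Futer and Purcell \cite[Theorem 1.4]{FP} proved that a link is hyperbolic if it has a prime, twist-reduced diagram with at least two twist regions, each containing at least six crossings. A checkerboard graph of $D$ is obtained from $W$ by subdividing each edge $e$ into $|a_e|\geq6$ edges. This graph is $2$-connected, so $D$ is prime. It has no cycle of length two. Since $W$ is $3$-edge-connected, two of its edges can form a cut only if they come from the same edge of $W$. So $D$ is twist-reduced, and its twist regions are the eight bands.
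\end{proof}

\begin{proposition}\label{prop:width}
The Khovanov homology of $K(\ell,k)$ is supported on four adjacent diagonals.
\end{proposition}
\begin{proof}
Since $g_T(D)=3$, Theorem \ref{thm:diagonals} allows five diagonals. It suffices to show that $\eta(D)\geq2$.

Resolve a crossing in the band of a rim edge $e$. Up to Reidemeister moves of type 1, the $A$-resolution is the diagram $D-e$ with that band removed. The $B$-resolution lowers $a_e$ by one. If $a_e\geq2$, then $s_A(D_B)=s_A(D)-1$. If $a_e=1$, then both arcs of the $A$-resolution lie on the circle around the spokes, so $s_A(D_B)=s_A(D)+1$. Moreover $D_B$ is connected, so $\eta(D_B)\geq 0$. Induction on $a_e$ using \eqref{eq:eta} gives
$$\eta(D)\geq\min\{\eta(D-e),2\}.$$
The same argument applies after other rim edges have been removed.

Remove $s$, $t$, and $y$ in turn, and then undo $z_2$ and $z_3$ by moves of type 1. We obtain $\eta(D)\geq\min\{\eta(D_0),2\}$, where $D_0$ bounds the single closed band along $x$, $z_0$, and $z_1$. Here $s_A(D_0)=a_x$, and
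$$a_x+a_{z_0}+a_{z_1}=1-2k<0.$$
So $a_x$ Reidemeister moves of type 2 turn $D_0$ into a connected diagram $D_1$ with $s_A(D_1)=2$ and with $a_x$ fewer positive crossings. This raises $s_A-c_+$ by two. Therefore $\eta(D_0)=\eta(D_1)+2\geq2$.
\end{proof}

\section{Twist families and sheaf cohomology}\label{sec:sheaves}

Throughout this section $\Gamma$ and $\varepsilon$ are as in Theorem \ref{thm:transfer}. We first build one complex of sheaves on $P$ whose twists compute the Khovanov homology of every diagram $D(2n+\varepsilon)$. We then compare it with $\cO_{Y_\Gamma}$ on the affine chart.

\subsection{A complex of line bundles}
On $\PP^1_\Z$ with coordinate $u$, regard $\cO(l)=\cO(l\cdot\infty)$ as a sheaf of rational functions. Multiplication by $1$ and by $u$ are maps $\cO(l)\to\cO(l+1)$. The group $H^0(\cO(l))$ has basis $u^i$ with $0\leq i\leq l$. The group $H^1(\cO(l))$ has basis $u^i$ with $l<i<0$, and the other monomials represent zero in it.

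Define formal complexes
\begin{align*}
\cT^0&:\quad J\otimes\cO(-2)\xrightarrow{u\tau}S\otimes\cO(-1)\xrightarrow{X_1-X_2}S\otimes\cO(-1)\xrightarrow{\sigma}J\otimes\cO(-1),\\
\cT^1&:\quad J\otimes\cO(-1)\xrightarrow{\tau}S\otimes\cO(-1)\xrightarrow{u(X_1-X_2)}S\otimes\cO\xrightarrow{\sigma}J\otimes\cO,
\end{align*}
each with one \textit{extra arrow}, equal to $-1$, from its first term to its last. The four terms alternate in parity, so every arrow is odd. The differential squares to zero by \eqref{eq:relations}.

\begin{lemma}\label{lem:local}
Let $a=2n+\epsilon$ with $n\in\Z$ and $\epsilon\in\{0,1\}$. The line bundles in $\cT^\epsilon(n)$ have only $H^0$ if $a>0$, and only $H^1$ if $a\leq0$. Taking this cohomology group term by term gives a $\Z/2$-graded complex that is homotopy equivalent to $C_a$, up to a shift.
\end{lemma}
\begin{proof}
The line bundles have degree at least $-1$ if $a>0$, and at most $-1$ if $a\leq0$. This proves the first claim.

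Write $J_i,S_i,S_i',J_i'$ for the summands with monomial $u^i$ in the four terms. The extra arrow is an isomorphism $J_i\to J_i'$ whenever both summands are present. Eliminate all of these pairs. By \eqref{eq:relations}, this creates an arrow $X_1+X_2$ from $S_i'$ to $S_{i+1}$ if $\epsilon=0$, and from $S_i'$ to $S_i$ if $\epsilon=1$. What remains is
\begin{align*}
&S_0\to S_0'\to S_1\to\cdots\to S_{n-1}'\to J_{n-1}'&&(\epsilon=0,\ a>0),\\
&J_{n-1}\to S_n\to S_n'\to S_{n+1}\to\cdots\to S_{-1}'&&(\epsilon=0,\ a\leq0),\\
&S_0'\to S_0\to S_1'\to\cdots\to S_n'\to J_n'&&(\epsilon=1,\ a>0),\\
&J_n\to S_n\to S_{n+1}'\to S_{n+1}\to\cdots\to S_{-1}&&(\epsilon=1,\ a<0).
\end{align*}
In each case this is \eqref{eq:twist}.
\end{proof}

Insert $\cT^{\varepsilon_e}$, in the variable $u_e$, into the band of each edge $e$. Take the planar tensor product with the usual signs, and apply the Khovanov functor. The result is a finite sum $\cM$ of line bundles on $P$ with a differential. Its summands are indexed by a choice of one of the four terms at each edge, together with a labeling of the resulting circles by $1$ or $X$.

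We grade $\cM$ as follows. A label $X$ contributes $\frac12$, a label $1$ contributes $-\frac12$, and the four terms at an edge contribute $0,\frac12,\frac12,1$. A saddle raises the contribution of the labels by $\frac12$, and a dot raises it by $1$. So every arrow has degree one. Exchanging $J$ and $S$ changes the number of circles by one, so all degrees lie in one coset of $\Z$. After a shift, $\cM$ is a bounded $\Z$-graded complex of vector bundles.

\begin{proposition}\label{prop:hyper}
For every $n\in\Z^E$, the total hypercohomology $\mathbb H^*(P,\cM(n))$ is isomorphic to $Kh(D(2n+\varepsilon))$ as an abelian group.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:local} and the K\"unneth formula, the cohomology of every line bundle in $\cM(n)$ is concentrated in one common degree, the number of edges with $2n_e+\varepsilon_e\leq0$. So the hypercohomology spectral sequence has a single row. This row is the Khovanov functor applied to the planar tensor product of the complexes in Lemma \ref{lem:local}. It is therefore homotopy equivalent to the Khovanov complex of $D(2n+\varepsilon)$.
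\end{proof}

\subsection{The affine chart}
Let $R=\Z[u_e\mid e\in E]$, and let $\overline R=R/(\omega_v\mid v\in V)$ be the coordinate ring of $\Lambda$. Fix a vertex $v_0$ and a spanning tree. The $\omega_v$ with $v\neq v_0$, together with the $u_e$ for $e$ outside the tree, form a $\Z$-basis of the linear forms. Also $\sum_v\omega_v=0$. So $\overline R$ is a polynomial ring over $\Z$ in $b$ variables. An element of $\overline R$ is \textit{primitive} if it is nonzero modulo every prime.

\begin{proposition}\label{prop:retract}
For some integer $\nu$, there are morphisms
$$\overline R\longrightarrow \cM|_{\Aff^E}[\nu]\longrightarrow\overline R$$
in the derived category of $R$-modules whose composite is multiplication by a primitive polynomial $g$.
\end{proposition}
\begin{proof}
On $\Aff^E$ every extra arrow is invertible. Eliminating it leaves two copies of $S$ at the edge $e$, with a map in each direction. These maps are $X_1-X_2$ and $u_e(X_1+X_2)$ if $\varepsilon_e=0$. They are $X_1+X_2$ and $u_e(X_1-X_2)$ if $\varepsilon_e=1$. We take $X_1$ to be the dot at the initial vertex of $e$.

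With all bands severed there is one circle for each vertex. Hence $\cM|_{\Aff^E}$ is homotopy equivalent, up to a shift, to
$$M=\mathcal A^{\otimes V}\otimes\Theta\otimes R,\qquad d=\sum_{v\in V}X_v\psi_v,$$
graded by the number of labels $X$. Here $\Theta$ is the exterior algebra on generators $\theta_e$, and
$$\psi_v=\sum_{e\text{ leaves }v}(\theta_e+u_e\partial_e)+\sum_{e\text{ enters }v}(-1)^{\varepsilon_e}(-\theta_e+u_e\partial_e),$$
where $\partial_e$ is contraction of $\theta_e$. The operators $\theta_e+u_e\partial_e$ and $-\theta_e+u_e\partial_e$ anticommute, and their squares are $u_e$ and $-u_e$. Operators from different edges also anticommute. Thus
\begin{equation}\label{eq:clifford}
\psi_v^2=\omega_v,\qquad \psi_v\psi_{v'}+\psi_{v'}\psi_v=0\quad(v\neq v').
\end{equation}

Let $\lambda_v$ act on the factor $\mathcal A$ at $v$ by $X\mapsto1$ and $1\mapsto0$. Then $X_v\lambda_v+\lambda_vX_v=1$ and $\lambda_v^2=0$, and $\lambda_v$ commutes with the operators on the other tensor factors. Put $\xi_v=\lambda_v\psi_v$. By \eqref{eq:clifford},
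$$d\xi_v+\xi_vd=\omega_v,\qquad \xi_v^2=0,\qquad \xi_v\xi_{v'}+\xi_{v'}\xi_v=0.$$
These identities say that $M$ is a differential graded module over the Koszul algebra $\mathcal K$ of the sequence $(\omega_v)_{v\neq v_0}$ in $R$. The sequence is regular, so $\mathcal K\to\overline R$ is a quasi-isomorphism. Therefore $M$ is isomorphic, in the derived category of $R$, to the complex of $\overline R$-modules
$$M'=\overline R\otimes^{\mathbf L}_{\mathcal K}M.$$
The cohomology of $M'$ is bounded and finitely generated.

We claim that this cohomology has positive rank over $\overline R$. Let $\kappa$ be the fraction field of $\overline R$. Over $\kappa$, the $\psi_v$ anticommute and square to zero, so every product of more than $|V|$ of them vanishes. Their images therefore cannot span $\Theta\otimes\kappa$. The quotient of $\Theta\otimes\kappa$ by these images is the top cohomology of $M\otimes_R\kappa$, which is thus nonzero. Since $M$ is a bounded free complex, its localization at the prime $\ker(R\to\overline R)$ cannot be acyclic. This proves the claim.

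Let $R'$ be obtained from $\overline R$ by inverting all primitive polynomials. Every element of $R'$ is an integer times a unit, so $R'$ is a principal ideal domain. Hence $M'\otimes_{\overline R}R'$ is the direct sum of its shifted cohomology modules. By the claim, it has a shift of $R'$ as a direct summand. Morphisms between bounded complexes with finitely generated cohomology commute with localization. Clearing denominators in the inclusion and the projection of this summand gives the required maps.
\end{proof}

\subsection{The error term}
Write $Y=Y_\Gamma$. For $F\subseteq E$, let $Y^F$ be the locus in $Y$ where $u_e=\infty$ exactly for $e\in F$. Thus $Y^\emptyset=\Lambda$.

\begin{lemma}\label{lem:strata}
Suppose that $F$ and $Y^F$ are nonempty. Then no vertex meets exactly one edge of $F$, and every fiber of $Y^F$ over $\operatorname{Spec}\Z$ has dimension less than $b$.
\end{lemma}
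\begin{proof}
For $V'\subseteq V$, the equation $\sum_{v\in V'}\omega_v=0$ involves the edges between $V'$ and its complement, each with coefficient $\pm1$. Suppose that all but at most one of these coordinates are finite at a point of $Y$. Since the graph of a morphism is closed, the remaining coordinate is also finite, and the equation holds at that point.

Taking $V'$ to be a single vertex proves the first claim. It follows that $F$ contains a cycle. Now take $V'$ to be the vertex set of a component of the graph $(V,F)$. We see that the finite coordinates of a point of $Y^F$ form a flow on $\Gamma/F$, and this graph has first Betti number less than $b$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\cG$ be a coherent sheaf on $P$ whose support meets the fiber over $\F_p$ in dimension at most $r\geq0$. Then the $p$-rank of $H^*(P,\cG(n))$ is $O(|n|^r)$.
\end{lemma}
\begin{proof}
The group $H^*(\cG(n))\otimes\F_p$ embeds in the hypercohomology of $\cG(n)\otimes^{\mathbf L}\F_p$. The cohomology sheaves of $\cG\otimes^{\mathbf L}\F_p$ are the kernel and cokernel of $p$ on $\cG$. So it suffices to treat a coherent sheaf $\cG$ on $(\PP^1)^E$ over an infinite field, with support of dimension at most $r$.

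For each $e$, choose a fiber of the $e$th projection that avoids the associated points of $\cG$, and let $\cG_e$ be the restriction of $\cG$ to it. With $\one_e$ the $e$th basis vector, there are exact sequences
$$0\to\cG(n-\one_e)\to\cG(n)\to\cG_e(n)\to0.$$
If $r=0$, then $\cG_e=0$ and $\dim H^*(\cG(n))$ is constant. Otherwise the support of $\cG_e$ has dimension at most $r-1$. By induction on $r$, changing one coordinate of $n$ by one changes $\dim H^*(\cG(n))$ by $O(|n|^{r-1})$. Fewer than $|n|$ such steps lead from $0$ to $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The chart $\Aff^E$ is the complement of the divisor $\sum H_e$. So for bounded complexes $\cG$ and $\cG'$ of coherent sheaves on $P$, morphisms in the derived categories satisfy
$$\operatorname{Hom}(\cG|_{\Aff^E},\cG'|_{\Aff^E})=\varinjlim_m\operatorname{Hom}(\cG,\cG'(m\one)).$$
For some $m\geq0$, the maps of Proposition \ref{prop:retract} therefore extend to
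\begin{equation}\label{eq:extend}
\cO_Y(-m\one)\longrightarrow\cM[\nu]\longrightarrow\cO_Y(m\one).
\end{equation}
The composite is a section of $\cO_Y(2m\one)$ that restricts to $g$ on $\Lambda$. It is injective because $Y$ is integral. Its cokernel $\cG$ is supported on the union of $Y\setminus\Lambda$ and the zero set of $g$. By Lemma \ref{lem:strata} and the primitivity of $g$, this support has dimension at most $b-1$ in every fiber.

Twist \eqref{eq:extend} by $\cO(n)$ and take hypercohomology. By Proposition \ref{prop:hyper}, the first map gives a homomorphism $\Phi_n$ to $Kh(D(2n+\varepsilon))$. Its kernel lies in the kernel of the composite, which is a quotient of $H^*(P,\cG(n))$. Lemma \ref{lem:growth} finishes the proof.
\end{proof}

\section{Torsion from the wheel}\label{sec:torsion}

\subsection{Interpolation on two intervals}
For integers $q\geq h\geq1$ and $r\geq1$, let
$$I=\{-q,\dots,-q+h-1\}\cup\{0,\dots,h-1\}.$$
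Define $Q(h,q,r)$ to be the quotient of $\Z^I$ by the restrictions of the integer-valued polynomials of degree less than $r$. For instance, $Q(1,q,2)\cong\Z/q$.

\begin{lemma}\label{lem:interpolation}
Let $p$ be prime, and let $\mu$ and $f$ be positive integers. Suppose that $2h\leq r\leq p^{\mu-f}$ and $|q-p^\mu|\leq h$. Then $Q(h,q,r)$ contains $(\Z/p^f)^{h-|q-p^\mu|}$.
\end{lemma}
\begin{proof}
Since $r\geq|I|$, Lagrange interpolation shows that $Q(h,q,r)$ is finite. Let $\varphi$ be an integer-valued polynomial of degree less than $r$, and let $\Delta$ be the forward difference operator. For $\nu\in\Z$,
$$\varphi(\nu+p^\mu)-\varphi(\nu)=\sum_{0<l<r}\binom{p^\mu}{l}\Delta^l\varphi(\nu).$$
Each binomial coefficient here is divisible by $p^f$, because $p^\mu$ divides $l\binom{p^\mu}{l}$ and $l<p^{\mu-f}$.

There are $h-|q-p^\mu|$ pairs $(\nu,\nu+p^\mu)$ with $\nu$ in the first interval and $\nu+p^\mu$ in the second, and they are disjoint. Taking differences along these pairs maps $Q(h,q,r)$ onto $(\Z/p^f)^{h-|q-p^\mu|}$. A finite abelian group contains a copy of each of its quotients.
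\end{proof}

\subsection{Line bundles for the wheel}
From now on $Y=Y_W$. We use the name of each edge for its coordinate. Thus $x,s,t,y$ are coordinates on $\Lambda$, and
$$z_0=x-y,\qquad z_1=s-x,\qquad z_2=t-s,\qquad z_3=y-t.$$
Scaling all the coordinates grades $H^*(Y,\cO(n))$, with each coordinate in degree one.

Let $Y^\circ\subset Y$ be the open subscheme where none of the pairs $\{x,s\}$, $\{s,t\}$, $\{t,y\}$ has both coordinates infinite. Call $F\subseteq E$ \textit{bad} if it contains one of these pairs and every spoke in $F$ meets a rim edge in $F$. By Lemma \ref{lem:strata}, the complement of $Y^\circ$ is the union of the $Y^F$ with $F$ bad. Put
$$\lambda(n)=\min\Bigl\{\sum_{e\in F}n_e\ \Big|\ F\text{ is bad}\Bigr\}.$$
The next lemma is a simple case of the weight argument used by Teleman \cite{Tel}.

\begin{lemma}\label{lem:window}
There is a constant $C$ such that, for every $n$, the restriction map $H^*(Y,\cO(n))\to H^*(Y^\circ,\cO(n))$ is an isomorphism in scaling degrees less than $\lambda(n)-C$.
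\end{lemma}
\begin{proof}
Adjoin the bad strata to $Y^\circ$ one at a time, in order of increasing $|F|$. Each stage is open in $Y$, and the stratum just added is closed in it. So it suffices to show that the cohomology of $\cO_Y(n)$ with supports in $Y^F$ vanishes in degrees less than $\sum_{e\in F}n_e-C$.

By excision, we may compute on the affine chart of $P$ with coordinates $u_e^{-1}$ for $e\in F$ and $u_e$ for $e\notin F$. There $\cO(n)$ is free on $\prod_{e\in F}u_e^{n_e}$, so twisting only shifts degrees by $\sum_{e\in F}n_e$. It remains to see that the local cohomology of a finitely generated graded module, with respect to the ideal $(u_e^{-1}\mid e\in F)$, is bounded below in degree.

The local cohomology of the coordinate ring itself is spanned by monomials in the $u_e$ with nonnegative exponents. So the claim holds for free modules. A general module is a quotient of a finitely generated graded free module, with finitely generated kernel. Local cohomology vanishes above cohomological degree $|F|$, so the claim follows from the long exact sequence by descending induction on the cohomological degree.
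\end{proof}

\begin{proposition}\label{prop:wheel}
Suppose that $n\in\Z^E$ and integers $\rho,h\geq1$ satisfy
\begin{gather*}
n_x+n_{z_1}=n_y+n_{z_3}=\rho,\qquad n_{z_0}=-\rho-h-1,\\
n_s+n_{z_1}+n_{z_2}\leq0,\qquad n_t+n_{z_2}+n_{z_3}\leq0.
\end{gather*}
Then $H^2(Y,\cO(n))$ contains
$$\bigoplus_{(r,i,j)}Q(h,\,2\rho-r+h+1,\,r),$$
where the sum is over all triples of positive integers with $r\leq\rho$ and $2\rho-r+i+j<\lambda(n)-C$.
\end{proposition}
\begin{proof}
Cover $Y^\circ$ by the open sets
$$U_0=\{s,t\neq\infty\},\qquad U_1=\{y,s\neq\infty\},\qquad U_2=\{x,t\neq\infty\}.$$
Translation by a finite coordinate is an automorphism of $\PP^1$ that preserves the divisor at infinity. So wherever one of the two rim coordinates next to a spoke is finite, the spoke coordinate is a morphism of the rim coordinates. Its divisor at infinity is that of the other rim coordinate. This describes the three open sets.
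\begin{itemize}
\item We have $U_1=\PP^1_x\times\PP^1_t\times\Aff^2_{y,s}$, and $\cO(n)$ has degrees $-h-1$ and $n_t+n_{z_2}+n_{z_3}$ on the two lines.
\item We have $U_2=\PP^1_y\times\PP^1_s\times\Aff^2_{x,t}$, and $\cO(n)$ has degrees $-h-1$ and $n_s+n_{z_1}+n_{z_2}$ on the two lines.
\item We have $U_0=\Sigma\times\Aff^2_{s,t}$. Here $\Sigma\subset\PP^1_x\times\PP^1_y\times\PP^1_z$ is the hypersurface $z=x-y$ of degree $(1,1,1)$, and $z=z_0$. The bundle $\cO(n)$ is pulled back from $\cO(\rho,\rho,-\rho-h-1)$.
\end{itemize}

A three-dimensional torus acts on these sets, scaling $x,y,z$ together and scaling $s$ and $t$ separately. The actions agree on overlaps and preserve the divisors at infinity. So the cohomology of $\cO(n)$ on $Y^\circ$ is graded by triples $(d,i,j)$, where $d$ is the degree in $x,y,z$, and $i,j$ are the degrees in $s,t$. The scaling degree is $d+i+j$. Fix $(r,i,j)$ as in the statement, and put $d=2\rho-r$. By Lemma \ref{lem:window}, it suffices to embed $Q(h,d+h+1,r)$ in the part of $H^2(Y^\circ,\cO(n))$ of degree $(d,i,j)$.

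Since $U_1\cap U_2\subset U_0$, sections on the three sets glue as soon as they agree on $U_0\cap U_1$ and on $U_0\cap U_2$. This gives a Mayer--Vietoris sequence, with coefficients in $\cO(n)$,
\begin{equation}\label{eq:mv}
\bigoplus_{\iota=0}^2H^1(U_\iota)\longrightarrow H^1(U_0\cap U_1)\oplus H^1(U_0\cap U_2)\longrightarrow H^2(Y^\circ).
\end{equation}
The cohomology of a line bundle of nonpositive degree on $\PP^1$ involves no positive power of the coordinate. As $i,j\geq1$, the sets $U_1$ and $U_2$ contribute nothing in degree $(d,i,j)$. The other sets in \eqref{eq:mv}, apart from $Y^\circ$, are products with $\Aff^2_{s,t}$. We suppress the common factor $s^it^j$.

The set $U_0\cap U_1$ is $\PP^1_z\times\Aff^3_{y,s,t}$, with $x=y+z$, and the bundle is $\cO(-h-1)$. Its $H^1$ in degree $d$ has basis $z^{-l}y^{d+l}$ for $1\leq l\leq h$. We identify this group with $\Z^h$ by setting $y=1$ and sending the class of $\varphi$ to
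$$\operatorname{Res}_{z=0}(1+z)^\nu\varphi\,dz,\qquad 0\leq\nu<h.$$
This is a unitriangular change of basis. In the same way, $U_0\cap U_2$ is $\PP^1_z\times\Aff^3_{x,s,t}$, with $y=x-z$. There we set $x=1$ and use the residues of $(1-z)^\nu\varphi\,dz$.

On $(\PP^1)^3$, the bundle $\cO(\rho-1,\rho-1,-\rho-h-2)$ has no $H^2$. So the restriction map from $H^1((\PP^1)^3,\cO(\rho,\rho,-\rho-h-1))$ to $H^1(\Sigma)$ is onto. In degree $d$, the latter group is therefore spanned by the monomials
$$x^\alpha y^\beta z^{-l},\qquad 0\leq\alpha,\beta\leq\rho,\quad 1\leq l\leq\rho+h,\quad \alpha+\beta-l=d,$$
viewed as \v Cech cocycles for the cover by $z\neq0$ and $z\neq\infty$. The values of $l$ that occur are exactly $1,\dots,r$. The two lists of residues of such a monomial are
$$\binom{\alpha+\nu}{l-1}\qquad\text{and}\qquad(-1)^{l-1}\binom{\beta+\nu}{l-1}=\binom{\alpha-d-2-\nu}{l-1},$$
where the equality uses $l-\beta=\alpha-d$.

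Together these are the values of the single polynomial $T\mapsto\binom{\alpha+T}{l-1}$ on
$$\{0,\dots,h-1\}\cup\{-d-h-1,\dots,-d-2\}.$$
This polynomial is integer-valued, of degree $l-1$, with leading coefficient $1/(l-1)!$. As $l$ runs from $1$ to $r$, such polynomials span the lattice of all integer-valued polynomials of degree less than $r$. So the cokernel of the first map in \eqref{eq:mv}, in degree $(d,i,j)$, is $Q(h,d+h+1,r)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an integer $\gamma\geq2$ with $\gamma G=0$, and put $\ell=2\gamma+2$. By Propositions \ref{prop:knots} and \ref{prop:width}, it suffices to embed $G$ in $Kh(K(\ell,k))$ for some $k$.

Call $k$ \textit{suitable} if for each prime $p$ dividing $\gamma$ there is an integer $\mu$ with
\begin{equation}\label{eq:suitable}
|p^\mu-(2\ell-2)k|\leq k/8.
\end{equation}
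There are arbitrarily large suitable $k$. Indeed, Dirichlet's theorem on simultaneous approximation gives arbitrarily large real numbers $T$ for which all the numbers $T/\log p$ are as close to integers as we please. Take $k$ to be the integer nearest to $\exp(T)/(2\ell-2)$. In what follows, $k$ is suitable and sufficiently large.

Let $w$ and $\varepsilon$ be as in Definition \ref{def:knots}, let $m$ be given by Theorem \ref{thm:transfer}, and put $n=kw-m\one$. The hypotheses of Proposition \ref{prop:wheel} hold with
$$\rho=\ell k-2m,\qquad h=k+3m-1,$$
the two sums required to be nonpositive being $-3m$.

We next bound $\lambda(n)$. A bad set whose rim edges are $\{x,s\}$ or $\{t,y\}$ has total $w$-weight at least $10\ell-(7\ell+1)$. If its rim edges are $\{s,t\}$, the weight is at least $12\ell-9\ell$. If it has three or more rim edges, the weight is at least $14\ell-(10\ell+1)$. Hence
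$$\lambda(n)\geq(3\ell-1)k-8m.$$

Consider the triples of integers with
$$3k\leq r\leq 13k/4,\qquad 1\leq i,j\leq k.$$
There are at least $k^3/4$ of them. Each satisfies $2h\leq r\leq\rho$ and
$$2\rho-r+i+j<2\ell k<\lambda(n)-C.$$
So each contributes a summand $Q(h,q,r)$ in Proposition \ref{prop:wheel}, where
$$q=2\rho-r+h+1=(2\ell+1)k-r-m.$$

Let $p$ be a prime dividing $\gamma$, let $p^f$ be the largest power of $p$ that divides $\gamma$, and choose $\mu$ as in \eqref{eq:suitable}. Then
$$p^{\mu-f}\geq\frac{(2\ell-3)k}{\gamma}>4k>r,\qquad |q-p^\mu|\leq\frac{3k}{8}+m\leq h-\frac k2.$$
By Lemma \ref{lem:interpolation}, each of our summands contains a direct sum of at least $k/2$ copies of $\Z/p^f$. Hence $H^2(Y,\cO(n))$ has a subgroup $(\Z/p^f)^N$ with $N\geq k^4/8$.

Apply $\Phi_{kw}$ to this subgroup. By Theorem \ref{thm:transfer} with $b=4$, the kernel of the restricted map is generated by $N'=O(k^3)$ elements. By the Smith normal form, the quotient of $(\Z/p^f)^N$ by a subgroup with $N'$ generators contains $(\Z/p^f)^{N-N'}$. So $Kh(K(\ell,k))$ contains a direct sum of at least $k^4/9$ copies of $\Z/p^f$.

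This holds for all primes dividing $\gamma$ at once. Therefore $Kh(K(\ell,k))$ contains $(\Z/\gamma)^{\lfloor k^4/9\rfloor}$, and for large $k$ this group contains $G$.
\end{proof}

\begin{example}
Take $\gamma=3$, so that $\ell=8$, and let $k$ be the integer nearest to $3^\mu/14$. The knot $K(8,k)$ has twist numbers
$$64k+1,\ 96k+1,\ 96k+1,\ 64k+1\qquad\text{and}\qquad -18k,\ -48k,\ -48k,\ -48k$$
on the rim and on the spokes. For all sufficiently large $\mu$, its Khovanov homology lies on four adjacent diagonals and contains $(\Z/3)^{\lfloor k^4/9\rfloor}$. We have not estimated how large $\mu$ must be.
\end{example}

\end{document}
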